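\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage{geometry}
\title[Basepoint-free theorem of Reid--Fukuda type]
{A short proof of the basepoint-free theorem of Reid--Fukuda type
for quasi-log schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\fa}{\mathfrak a}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{step}{Step}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
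The basepoint-free theorem of Reid--Fukuda type for quasi-log schemes
and proper morphisms was stated by Ambro and proved by Fujino, who used
variations of mixed Hodge structure. We deduce it directly from the
torsion-free and vanishing theorem for simple normal crossing pairs.
The proof uses no canonical bundle formula, and it assumes no earlier
basepoint-free or nonvanishing theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

Consider first a complete kawamata log terminal pair $(X,B)$. The
variety $X$ may have no ample divisor, but this does no harm to the
classical proof of the basepoint-free theorem. One takes a log
resolution $p\colon V\to X$ with $V$ projective, writes
$K_V+B_V=p^*(K_X+B)$, and constructs sections of twists of
$\cO_V(\lceil -B_V\rceil)$. They descend to $X$ because
$$
p_*\cO_V(\lceil -B_V\rceil)=\cO_X.
$$
Since $B_V$ need not be effective, $[V,K_V+B_V]$ need not be a
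quasi-log scheme. To imitate this argument for quasi-log schemes, one
therefore has to leave that category. In this paper we do so, and
obtain a short proof of the following theorem.

\begin{thm}[{Basepoint-free theorem of Reid--Fukuda type,
\cite[Theorem 1.1]{fujino-qlog}}]\label{thm-main}
Suppose that $\pi\colon X\to S$ is a proper morphism of schemes, that
$[X,\omega]$ is a quasi-log scheme, and that $L$ is a $\pi$-nef Cartier
divisor on $X$ with the following properties:
\begin{itemize}
\item[(1)] for some real number $q>0$, the class $qL-\omega$ is nef and
log big over $S$ with respect to $[X,\omega]$, and
\item[(2)] $\cO_{X_{-\infty}}(mL)$ is $\pi$-generated for all $m\gg0$.
\end{itemize}
Then $\cO_X(mL)$ is $\pi$-generated for all $m\gg0$.
\end{thm}

Statements of this kind go back to Reid \cite[10.4]{shokurov-flips} and
Fukuda \cite{fukuda}. Theorem \ref{thm-main} was announced by Ambro
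\cite[Theorem 7.2]{ambro}, who proved it when $qL-\omega$ is
$\pi$-ample. Fujino proved it for projective $\pi$ in
\cite{fujino-rf}, and in general in \cite{fujino-qlog}. The latter is
the only earlier proof of the full statement known to us. It turns the
normalization of a qlc stratum into a generalized pair by a canonical
bundle formula. That formula rests on the theory of basic slc-trivial
fibrations \cite{fujino-slc-trivial, fujino-hashizume}, and hence on
variations of mixed Hodge structure \cite{fujino-fujisawa}. Our proof
needs none of these. The same is then true of the following special
case.

\begin{cor}[{\cite[Corollary 1.2]{fujino-qlog}}]\label{cor-lc}
Suppose that $(X,\Delta)$ is log canonical, that $\pi\colon X\to S$ is
proper, and that $L$ is a $\pi$-nef Cartier divisor. If, for some
$q>0$, the divisor $qL-(K_X+\Delta)$ is $\pi$-nef, and is $\pi$-big on
$X$ and on each log canonical center of $(X,\Delta)$, then $\cO_X(mL)$
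is $\pi$-generated for all $m\gg0$.
\end{cor}

In place of the canonical bundle formula we use the following form of
Shokurov's nonvanishing theorem \cite{shokurov-nv}. Its proof is an
adaptation of Shokurov's argument. A statement of this type, for
generalized normal crossing varieties, was already formulated by
Kawamata \cite[Theorem 5.1]{kawamata} (see Section \ref{sec6}).

\begin{thm}[Nonvanishing]\label{thm-nv}
Let $V$ be a variety which is projective over an affine scheme $S$. Let
$L$ be a line bundle on $V$ which is nef over $S$, and let $H$ be an
$\mathbb R$-line bundle such that $H+mL$ is ample for $m\gg0$. Let
$f\colon Y\to V$ be a proper morphism, where $(Y,\Delta)$ is a globally
embedded simple normal crossing pair and $\Delta$ is a boundary. Let
$D$ be a line bundle on $Y$ such that $D-(K_Y+\Delta)-f^*H$ is
semi-ample, and put $\cF=f_*\cO_Y(D)$.

If $H^0(V,\cF)\ne0$, then $H^0(V,\cF(mL))\ne0$ for all $m\gg0$.
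\end{thm}

Here is an outline of the proof of Theorem \ref{thm-main}. We call a
direct image such as $\cF$ an \emph{adjoint sheaf}. The ideal of
$X_{-\infty}$ is filtered by adjoint sheaves, each graded piece living
on a single qlc stratum $W$. Such a piece is the pushforward of an
adjoint sheaf on a projective model $V$ of $W$. On $V$, Kodaira's lemma
turns a nef and big class into an ample one without changing the sheaf.
Near the base locus, the function $1$ is a section of this sheaf.
Cutting at its threshold with respect to the base ideal gives an
adjoint subquotient which lies over the base locus and has a nonzero
global section. Theorem \ref{thm-nv} gives sections of the twists of
this subquotient. They lift to $X$ and make the base locus smaller.

\begin{rem}
The only input from Hodge theory is Theorem \ref{thm-kollar}. It
underlies the whole theory of quasi-log schemes, and so the earlier
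proofs as well. We do not reprove the canonical bundle formula
\cite[Theorem 1.3]{fujino-qlog}, which is of independent interest.
\end{rem}

Section \ref{sec2} contains the definitions and the results we quote.
Section \ref{sec3} treats adjoint sheaves. Theorems \ref{thm-nv} and
\ref{thm-main} are proved in Sections \ref{sec4} and \ref{sec5},
respectively. Section \ref{sec6} compares the argument with earlier
work.

All schemes are separated and of finite type over $\mathbb C$, and
varieties are integral. The phrase `for $m\gg0$' refers to all
sufficiently large integers $m$, with no divisibility condition.

\section{Preliminaries}\label{sec2}

Line bundles are written additively, and $\cF(P)$ is the twist of a
sheaf $\cF$ by a line bundle $P$. An \emph{$\mathbb R$-line bundle} is
an element of $\Pic\otimes\,\mathbb R$. It is \emph{semi-ample} if it
is a nonnegative real combination of globally generated line bundles.
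For an $\mathbb R$-divisor $B$, the symbols $B^{<1}$, $B^{=1}$,
$B^{>1}$, $\lfloor B\rfloor$, $\lceil B\rceil$, and $\{B\}$ have their
usual meaning, and $B$ is a \emph{boundary} if its coefficients lie in
$[0,1]$. We abbreviate `simple normal crossing' to \emph{snc} and `log
canonical' to \emph{lc}.

Let $M$ be a smooth variety and let $\Gamma$ be an $\mathbb R$-divisor
with snc support. The lc centers of $(M,\Gamma)$ are the irreducible
components of intersections of one or more components of $\Gamma^{=1}$.
This has the following consequence.
\begin{itemize}
\item[$(*)$] If $F$ is a divisor and $\Supp\Gamma\cup\Supp F$ is snc,
then any lc center of $(M,\Gamma)$ contained in $\Supp F$ lies on a
common component of $F$ and $\Gamma^{=1}$.
\end{itemize}

Let $Y$ be a reduced divisor and $B$ an $\mathbb R$-divisor on $M$,
without common components, such that $Y+B$ has snc support. Put
$B_Y=B|_Y$. Then $(Y,B_Y)$ is a \emph{globally embedded snc pair}, and
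its \emph{strata} are the lc centers of $(M,Y+B)$ contained in $Y$. An
\emph{snc pair} is a pair which is Zariski locally of this form. A
smooth variety with an snc boundary is an example. Its strata are the
variety itself and the lc centers.

\begin{defn}[{\cite[Definition 6.2.2]{fujino-book}}]\label{def-qlog}
A \emph{quasi-log scheme} $[X,\omega]$ is given by a scheme $X$, an
$\mathbb R$-line bundle $\omega$, a closed subscheme
$X_{-\infty}\subsetneq X$, and a proper morphism $f\colon Y\to X$ from
a globally embedded snc pair $(Y,B_Y)$. One requires that
$K_Y+B_Y\sim_{\mathbb R}f^*\omega$, and that pulling back functions
gives an isomorphism
\begin{equation}\label{eq-qlog}
\cI_{X_{-\infty}}\simeq
f_*\cO_Y\bigl(\lceil-(B_Y^{<1})\rceil-\lfloor B_Y^{>1}\rfloor\bigr).
\end{equation}
The \emph{qlc strata} are those images of strata of $(Y,B_Y)$ which are
not contained in $X_{-\infty}$. If $X$ is proper over $S$, an
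$\mathbb R$-line bundle on $X$ is \emph{nef and log big over $S$} when
it is nef over $S$ and its restriction to each qlc stratum is big over
$S$.
\end{defn}

The next theorem is the generalization, due to Ambro and Fujino, of
Koll\'ar's torsion-free and vanishing theorem \cite{kollar}.

\begin{thm}[{\cite[Theorem 1.1]{fujino-van}}]\label{thm-kollar}
Let $(Y,\Delta)$ be an snc pair, where $\Delta$ is a boundary, and let
$f\colon Y\to X$ be a proper morphism to a scheme. Let $D$ be a line
bundle on $Y$ and $H$ an $\mathbb R$-line bundle on $X$ such that
$\Lambda=D-(K_Y+\Delta)-f^*H$ is semi-ample.
\begin{itemize}
\item[(i)] If no stratum of $(Y,\Delta)$ is mapped into a closed set
$Z\subset X$, then no $R^if_*\cO_Y(D)$ has a nonzero subsheaf supported
in $Z$.
\item[(ii)] If $X$ is a variety projective over an affine scheme and
$H$ is ample, then $H^i(X,f_*\cO_Y(D))=0$ for $i>0$.
\end{itemize}
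\end{thm}

In \cite{fujino-van}, part (ii) is stated for $\Lambda=0$. The general
case follows from Bertini's theorem: represent $\Lambda$ by general
members of free linear systems with coefficients less than one, and add
them to $\Delta$.

We also need the lemmas of Chow and Kodaira, in the following form.

\begin{lem}\label{lem-chow}
Let $W$ be a variety proper over an affine scheme $S$, and let $N$ be
an $\mathbb R$-line bundle on $W$ which is nef and big over $S$. Then
there are a composition $p\colon V\to W$ of blow-ups of nonzero ideal
sheaves and an effective Cartier divisor $P$ on $V$ such that $V$ is
projective over $S$ and $p^*N-tP$ is ample for $0<t\ll1$.
\end{lem}

\begin{proof}
Chow's lemma gives a closed subvariety $W'\subset\mathbb P^r_S$ and a
birational $S$-morphism $W'\to W$. Write its inverse as
$[\varphi_0:\dots:\varphi_r]$ with $\varphi_i\in\mathbb C(W)$. Then
$W'$ is the closure of the graph of this map, that is, the blow-up of
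the fractional ideal $\mathfrak f=\sum\varphi_i\cO_W$. Let
$\mathfrak d\subset\cO_W$ be the ideal of denominators of
$\mathfrak f$. The blow-up of $W$ along the ideal
$\mathfrak{df}\subset\cO_W$ is the blow-up of $W'$ along
$\mathfrak d\cO_{W'}$, so it is projective over $S$. Further blow-ups
give a smooth $V$.

By Kodaira's lemma, $p^*N-E$ is ample for some effective
$\mathbb R$-divisor $E$. As ampleness is open, we can take $E=t_0P$
with $P$ Cartier and $t_0>0$. Since $p^*N$ is nef, $p^*N-tP$ is ample
for $0<t\le t_0$.
\end{proof}

\section{Adjoint sheaves}\label{sec3}

\begin{defn}[Adjoint sheaves]\label{def-adj}
Let $H$ be an $\mathbb R$-line bundle on a scheme $X$. An \emph{adjoint
sheaf of class $H$} is a sheaf $\cF\simeq f_*\cO_Y(D)$ given by a
\emph{presentation} $(M,\Gamma,Y,f,D)$, where
\begin{itemize}
\item $M$ is a smooth variety and $\Gamma$ is a boundary with snc
support,
\item $Y$ is a sum of components of $\lfloor\Gamma\rfloor$, possibly
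empty, and $f\colon Y\to X$ is proper,
\item $D$ is a line bundle on $Y$, and $D-(K_M+\Gamma)|_Y-f^*H$ is
semi-ample.
\end{itemize}
The \emph{strata} of the presentation are those of the snc pair
$(Y,(\Gamma-Y)|_Y)$. Their images in $X$ are the \emph{centers} of
$\cF$, and $\cF$ is \emph{pure} if it has exactly one center. For a
closed set $Z\subset X$, we denote by $\cF^Z\subset\cF$ the subsheaf of
sections of $D$ which vanish on every stratum mapped into $Z$. These
notions always refer to a chosen presentation.
\end{defn}

The twist $\cF(P)$ is adjoint of class $H+P$. Since $Y$ is reduced, a
function vanishing on all the centers annihilates $\cF$. If $\cF$ is
pure with center $W$, then every component of $Y$ is mapped onto $W$,
so $\cF$ is a torsion-free adjoint sheaf on the variety $W$.

The first two lemmas are standard constructions for quasi-log schemes
(see \cite[Theorem 4.4]{ambro} and \cite[Section 6.3]{fujino-book}). We
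include the proofs, which do not need the condition \eqref{eq-qlog}.

\begin{lem}[Change of presentation]\label{lem-adapted}
Let $\cF$ be an adjoint sheaf on $X$ and let $\fa\subset\cO_X$ be an
ideal sheaf. Without changing the class, the centers, or the subsheaves
$\cF^Z$, we can arrange that there is an effective divisor $G$ on $M$
such that
\begin{itemize}
\item[(1)] $\Gamma+G$ has snc support and
$\cO_M(-G)\cdot\cO_Y=\fa\cdot\cO_Y$, and
\item[(2)] every common component of $G$ and $\lfloor\Gamma\rfloor$ is
a component of $Y$.
\end{itemize}
We say that such a presentation is \emph{adapted} to $\fa$.
\end{lem}

\begin{proof}
Let $\mathfrak c\subset\cO_M$ be the preimage of $\fa\cO_Y$. Take a
proper birational morphism $\sigma\colon M'\to M$, with $M'$ smooth,
such that $\mathfrak c\cO_{M'}=\cO_{M'}(-G)$ and
$\Exc(\sigma)\cup\sigma^{-1}(\Supp\Gamma)$ is an snc divisor. Note that
$\sigma(G)\subset Y$. Write $K_{M'}+\Theta=\sigma^*(K_M+\Gamma)$, and
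put
$$
E=\lceil-(\Theta^{<1})\rceil,\qquad \Gamma'=\Theta+E.
$$
Then $E$ is effective and $\sigma$-exceptional, and $\Gamma'$ is a
boundary with $\lfloor\Gamma'\rfloor=\Theta^{=1}$. Let $Y'$ be the sum
of the components of $\lfloor\Gamma'\rfloor$ mapped into $Y$, let
$\tau\colon Y'\to Y$ be the induced morphism, and put
$D'=\tau^*D+E|_{Y'}$. The presentation $(M',\Gamma',Y',f\tau,D')$
satisfies (1) and (2). It has the same class as before, because
$$
D'-(K_{M'}+\Gamma')|_{Y'}=\tau^*\bigl(D-(K_M+\Gamma)|_Y\bigr).
$$

The lc centers of $(M',\Gamma')$ are those of $(M',\Theta)$, and their
images are exactly the lc centers of $(M,\Gamma)$. By $(*)$ applied to
$\sigma^*Y$, those mapped into $Y$ lie in $Y'$. So the images of the
new strata are exactly the old strata. In particular, $\tau$ is
surjective and the centers are unchanged.

By $(*)$ again, no stratum of $(M',\Gamma'-Y')$ is mapped into $Y$.
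Moreover,
$$
(E-Y')-(K_{M'}+\Gamma'-Y')=-\sigma^*(K_M+\Gamma).
$$
Hence Theorem \ref{thm-kollar} (i) shows that the second arrow in the
exact sequence
$$
\cO_M=\sigma_*\cO_{M'}(E)\to\tau_*\cO_{Y'}(E)\to
R^1\sigma_*\cO_{M'}(E-Y')
$$
is zero. Since $E$ and $Y'$ have no common component, the kernel of the
first arrow is the ideal of $Y$. Thus $\tau_*\cO_{Y'}(E)=\cO_Y$ and
$\tau_*\cO_{Y'}(D')=\cO_Y(D)$, so we have a presentation of $\cF$.
Finally, $\Supp E$ contains no stratum by $(*)$. A section of $D'$
therefore vanishes on a stratum $C$ if and only if the corresponding
section of $D$ vanishes on $\tau(C)$. So $\cF^Z$ is unchanged.
\end{proof}

\begin{lem}[Adjunction]\label{lem-adj}
Let $\cF$ be an adjoint sheaf of class $H$ on $X$.
\begin{itemize}
\item[(i)] For a closed set $Z\subset X$, both $\cF^Z$ and $\cF/\cF^Z$
are adjoint of class $H$, and their centers are centers of $\cF$. No
center of $\cF^Z$ lies in $Z$, and every center of $\cF/\cF^Z$ does.
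\item[(ii)] There is a filtration
$\cF=\cE_0\supsetneq\cE_1\supsetneq\dots\supsetneq\cE_r=0$ by adjoint
sheaves of class $H$ such that each $\cE_{j-1}/\cE_j$ is a pure adjoint
sheaf of class $H$ whose center is a center of $\cF$.
\end{itemize}
\end{lem}

\begin{proof}
Take a presentation adapted to the ideal of $Z$. Write $Y=Y_1+Y_2$,
where $Y_1$ is the sum of the components mapped into $Z$. By $(*)$
applied to $G$, every stratum mapped into $Z$ lies in $Y_1$. So the
direct image of the first term of
$$
0\to\cO_{Y_2}(D-Y_1)\to\cO_Y(D)\to\cO_{Y_1}(D)\to0
$$
is $\cF^Z$. The two outer terms give presentations of class $H$, with
underlying triples $(M,\Gamma-Y_1,Y_2)$ and $(M,\Gamma,Y_1)$. By $(*)$,
no stratum of the first is mapped into $Z$. Theorem \ref{thm-kollar}
(i) shows that the connecting map
$f_*\cO_{Y_1}(D)\to R^1f_*\cO_{Y_2}(D-Y_1)$ is zero. Hence
$\cF/\cF^Z\simeq f_*\cO_{Y_1}(D)$, and (i) follows.

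For (ii), let $Z$ be a minimal center. Then $\cF/\cF^Z$ is pure and
$\cF^Z$ has fewer centers than $\cF$. We conclude by induction,
omitting repeated terms.
\end{proof}

The next lemma carries out the perturbations of the X-method for
adjoint sheaves.

\begin{lem}[Thresholds]\label{lem-cut}
Let $V$ be a variety and let $\cF$ be a pure adjoint sheaf on $V$ with
center $V$, class $H$, and presentation $(M,\Gamma,Y,f,D)$. Let
$\fa\subset\cO_V$ be a nonzero ideal sheaf with zero set $Z$, and let
$P$ be a line bundle such that $\fa(P)$ is globally generated.
\begin{itemize}
\item[(i)] For $0<t\ll1$, the sheaf $\cF$ is also a pure adjoint sheaf
with center $V$ and class $H-tP$.
\item[(ii)] Suppose that $Z\ne\emptyset$, and let $s$ be a nonzero
section of $\cF$ on an open set $U\supset Z$. Then there are $c>0$ and
subsheaves $\cF''\subset\cF'\subset\cF$ such that $\cF''$ and
$\cG=\cF'/\cF''$ are adjoint of class $H-cP$, the centers of $\cG$ lie
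in $Z$, and $H^0(V,\cG)\ne0$.
\item[(iii)] In {\rm(ii)}, suppose that $s$, as a section of $D$, does
not vanish at a closed point $y\in f^{-1}(U)$ which lies on only one
component of $\Gamma$. If $\fa\subset\mathfrak m_{f(y)}^r$ with $r>0$,
then we can take $c\le(\dim Y)/r$.
\end{itemize}
\end{lem}

\begin{proof}
\setcounter{step}{0}
In Steps 1 and 2, we replace the presentation with the adapted one
constructed in Lemma \ref{lem-adapted}, and drop the primes.

\begin{step}
No component of $Y$ is mapped into $Z$, so $G$ and
$\lfloor\Gamma\rfloor$ have no common component. In particular,
$\fa\cO_Y=\cO_Y(-G)$ is invertible, and $f^*P-G|_Y$ is globally
generated. For $t\ge0$, put
$$
G_t=\lfloor\{\Gamma\}+tG\rfloor,\qquad
\Gamma_t=\Gamma+tG-G_t,\qquad
\cF_t=f_*\cO_Y(D-G_t)\subset\cF.
$$
Then $\Gamma_t$ is a boundary with
$\lfloor\Gamma_t\rfloor=\lfloor\Gamma\rfloor$, and
\begin{equation}\label{eq-class}
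\begin{split}
&(D-G_t|_Y)-(K_M+\Gamma_t)|_Y-f^*(H-tP)\\
&\qquad=\bigl(D-(K_M+\Gamma)|_Y-f^*H\bigr)+t(f^*P-G|_Y)
\end{split}
\end{equation}
is semi-ample. So $\cF_t$ is a pure adjoint sheaf with center $V$ and
class $H-tP$. For small $t$ we have $G_t=0$, which gives (i).
\end{step}

\begin{step}
The section $s$ is not identically zero on some component of $Y$. This
component is mapped onto $V$, so it meets $G$. The intersection lies
over $U$, and $s$ vanishes along it to finite order. Hence
$s\notin\cF_t(U)$ for large $t$. As $G_t$ is a right-continuous step
function of $t$, the number
$$
c=\min\{t\ge0\mid s\notin\cF_t(U)\}
$$
exists and is positive. Put $\cF'=\cF_{c-\varepsilon}$ for
$0<\varepsilon\ll1$, and $\cF''=\cF_c$.

The divisor $T=G_c-G_{c-\varepsilon}$ is the reduced sum of those
components of $G$ whose coefficient in $\{\Gamma\}+cG$ is an integer.
These have coefficient zero in $\Gamma_c$, so $\Gamma_c+T$ is a
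boundary. By \eqref{eq-class} with $t=c$,
$$
(M,\ \Gamma_c+T,\ Y,\ f,\ D-G_c|_Y+T|_Y)
$$
is a presentation of $\cF'$ of class $H-cP$. By $(*)$ applied to $G$,
the union of its strata mapped into $Z$ is the reduced divisor $T|_Y$.
For this presentation we therefore have $(\cF')^Z=\cF''$. By Lemma
\ref{lem-adj} (i), $\cG$ is adjoint of class $H-cP$ with centers in
$Z$. The image of $s$ in $\cG(U)$ is nonzero, and $\cG(U)=H^0(V,\cG)$
because $\Supp\cG\subset Z\subset U$. This gives (ii).
\end{step}

\begin{step}
For (iii), we return to the notation of the proof of Lemma
\ref{lem-adapted}. Near $y$, the divisor $\Gamma=Y$ is smooth. So, over
a neighborhood of $y$, the divisor $\Gamma'=Y'$ is the strict transform
of $Y$, and we have $E|_{Y'}=K_{Y'/Y}$ and $G_t=\lfloor tG\rfloor$.
Thus $\tau_*\cO_{Y'}(D'-G_t)$ is, near $y$, the twist by $D$ of the
usual multiplier ideal $\mathcal J((\fa\cO_Y)^t)$ on a smooth variety
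(see \cite[Chapter 9]{lazarsfeld}). For $t<c$ it contains $s$, so this
multiplier ideal is trivial at $y$. Since
$\fa\cO_Y\subset\mathfrak m_y^r$, the blow-up of $y$ shows that
$tr<\dim Y$. Letting $t$ tend to $c$, we get (iii).\qedhere
\end{step}
\end{proof}

\section{On the nonvanishing theorem}\label{sec4}

Let $V$, $S$, and $L$ be as in Theorem \ref{thm-nv}. We call an adjoint
sheaf $\cF$ of class $H$ on $V$ \emph{$L$-positive} if $H+mL$ is ample
for $m\gg0$. In this case, Theorem \ref{thm-kollar} (ii) gives
\begin{equation}\label{eq-van}
H^i(V,\cF(mL))=0\qquad\text{for $i>0$ and $m\gg0$.}
\end{equation}
Theorem \ref{thm-nv} says that if an $L$-positive adjoint sheaf $\cF$
has a nonzero global section, then so does $\cF(mL)$ for $m\gg0$.

\begin{proof}[Proof of Theorem \ref{thm-nv}]
\setcounter{step}{0}
We use induction on the largest dimension $n$ of a center of $\cF$.

\begin{step}
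In the filtration of Lemma \ref{lem-adj} (ii), some quotient
$\cE_{j-1}/\cE_j$ has a nonzero global section. By \eqref{eq-van} for
$\cE_j$, the sections of $(\cE_{j-1}/\cE_j)(mL)$ lift to
$\cE_{j-1}(mL)\subset\cF(mL)$ for $m\gg0$. So it is enough to treat a
pure $\cF$. Replacing $V$ by the center, we assume that the center is
$V$ and that $\dim V=n$. Fix $0\ne s\in H^0(V,\cF)$.
\end{step}

\begin{step}
Suppose that $V$ is mapped to a point of $S$ and that $L$ is
numerically trivial. This includes the case $n=0$. Then $H+mL$ is ample
for every $m$, including $m=0$. By Theorem \ref{thm-kollar} (ii) and
the numerical invariance of the Euler characteristic
\cite[Chapter II, \S2, Theorem 1]{kleiman},
$$
h^0(V,\cF(mL))=\chi(V,\cF(mL))=\chi(V,\cF)=h^0(V,\cF)>0.
$$
\end{step}

\begin{step}
In the remaining cases, we choose $\fa$ and $P$ in Lemma \ref{lem-cut}
(ii) so that $H-cP+mL$ is ample for $m\gg0$.

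If $V$ is not mapped to a point of the affine scheme $S$, there is a
nonzero regular function on $V$ which has a zero. We let $\fa$ be the
ideal it generates, and take $P=0$.

Otherwise $V$ is a projective variety and $L\cdot C>0$ for some curve
$C$. Let $A$ be an ample line bundle. A positive multiple of $A^{n-1}$
is represented by an effective cycle containing $C$, so
$A^{n-1}\cdot L>0$. Choose $m_0$ and $\delta>0$ such that
$H+m_0L-\delta A$ is ample, and an integer $b>(\dim Y)/\delta$. Then
choose a positive integer $k$ with
$$
(A+kL)^n\ge nk\,A^{n-1}\cdot L>b^n.
$$
Let $y$ be a general closed point of a component of $Y$ on which $s$ is
not identically zero. It satisfies the conditions of Lemma
\ref{lem-cut} (iii), and $x=f(y)$ is a smooth point of $V$. For a
positive integer $a$, put $P=a(A+kL)$. We have
$$
h^0(V,\cO_V(P))=\frac{(A+kL)^n}{n!}a^n+O(a^{n-1}),\qquad
\dim_{\mathbb C}\cO_V/\mathfrak m_x^{ab}=\frac{b^n}{n!}a^n+O(a^{n-1}).
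$$
So, for large $a$, some nonzero section of $P$ vanishes to order at
least $ab$ at $x$. Let $\fa$ be the ideal of its zero divisor. Lemma
\ref{lem-cut} (iii) gives $ca\le(\dim Y)/b<\delta$. Hence
$$
H-cP+mL=(H+m_0L-caA)+(m-m_0-cak)L
$$
is ample for $m\gg0$.
\end{step}

\begin{step}
With these choices, the sheaves $\cF''$ and $\cG$ of Lemma
\ref{lem-cut} (ii) are $L$-positive. The sheaf $\cG$ has a nonzero
global section, and its centers have dimension less than $n$. By
induction, $H^0(V,\cG(mL))\ne0$ for $m\gg0$. By \eqref{eq-van} for
$\cF''$, these sections lift to $\cF'(mL)\subset\cF(mL)$.\qedhere
\end{step}
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec5}

\begin{proof}[Proof of Theorem \ref{thm-main}]
\setcounter{step}{0}
As $S$ has a finite affine open cover, we can assume that $S$ is
affine. Then `$\pi$-generated' means `globally generated'.

\begin{step}[Reduction to one qlc stratum]\label{st-red}
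Let $f\colon(Y,B_Y)\to X$ be as in Definition \ref{def-qlog}, with
$Y\subset M$ and $B_Y=B|_Y$. Put
$$
R=\lceil-(B^{<1})\rceil-\lfloor B^{>1}\rfloor,\qquad
\Gamma=Y+B+R=Y+B^{=1}+\{B\}.
$$
Since $(R-K_M-\Gamma)|_Y\sim_{\mathbb R}-f^*\omega$, the data
$(M,\Gamma,Y,f,R|_Y)$ present $\cI_{X_{-\infty}}$ as an adjoint sheaf
of class $-\omega$. By $(*)$, no stratum lies in $\Supp R$. So the
section of $R|_Y$ given by a function in $\cI_{X_{-\infty}}$ vanishes
on every stratum mapped into $X_{-\infty}$. In other words,
$(\cI_{X_{-\infty}})^{X_{-\infty}}=\cI_{X_{-\infty}}$. By Lemma
\ref{lem-adj} (i), $\cI_{X_{-\infty}}$ has a presentation of class
$-\omega$ all of whose centers are qlc strata.

Lemma \ref{lem-adj} (ii) now gives closed subschemes
$$
X_{-\infty}=X_0\subsetneq X_1\subsetneq\dots\subsetneq X_r=X
$$
such that the ideal of $X_{j-1}$ in $X_j$ is a pure adjoint sheaf of
class $-\omega$ whose center is a qlc stratum. This ideal is nonzero
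and torsion-free on its center, so the center lies in $X_j$. We prove
by induction on $j$ that $\cO_{X_j}(mL)$ is globally generated for
$m\gg0$, the case $j=0$ being hypothesis (2). Writing $X$ and $X'$ for
$X_j$ and $X_{j-1}$, we are in the following situation:
\begin{itemize}
\item the ideal $\cI\subset\cO_X$ of $X'$ is a pure adjoint sheaf of
class $-\omega$ with center $W$,
\item $(qL-\omega)|_W$ is nef and big over $S$, and
\item $\cO_{X'}(mL)$ is globally generated for $m\gg0$.
\end{itemize}
Put $U=X\setminus X'$. Then $\cI|_U=\cO_U$, and so $U\subset W$.
\end{step}

\begin{step}[Passing to a projective model]\label{st-chow}
Apply Lemma \ref{lem-chow} to $N=(qL-\omega)|_W$, obtaining
$p\colon V\to W$ and $P$. Put $L_V=p^*L$. We claim that
\begin{equation}\label{eq-push}
\cI\simeq p_*\cF
\end{equation}
for an $L_V$-positive pure adjoint sheaf $\cF$ with center $V$.

Consider a single blow-up of $W$ along a nonzero ideal $\fa$, and take
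a presentation of $\cI$ adapted to $\fa$. As in Step 1 of the proof of
Lemma \ref{lem-cut}, the ideal $\fa\cO_Y$ is invertible. So $f$ factors
through the blow-up, and every stratum is mapped onto it. Repeating
this, we reach a presentation with $f=p\circ g$. Then $\cF=g_*\cO_Y(D)$
satisfies \eqref{eq-push}, and is pure with center $V$ and class
$-p^*\omega$. By Lemma \ref{lem-cut} (i) for the ideal $\cO_V(-P)$, it
is also pure of class $H=-p^*\omega-tP$ for some small $t>0$. Since
$H+qL_V=p^*N-tP$ is ample, the claim follows.

By the Leray spectral sequence and \eqref{eq-van},
$$
H^1(X,\cI(mL))\hookrightarrow H^1(V,\cF(mL_V))=0
\qquad\text{for $m\gg0$.}
$$
So the sections of $\cO_{X'}(mL)$ extend to $X$. Writing $\Bs|mL|$ for
the common zero set of $H^0(X,\cO_X(mL))$, we get
\begin{equation}\label{eq-bs}
\Bs|mL|\subset U\qquad\text{for $m\gg0$.}
\end{equation}
\end{step}

\begin{step}[Shrinking the base locus]\label{st-shrink}
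Let $k$ be a positive integer such that $\Sigma=\Bs|kL|$ is nonempty
and contained in $U$. We show that $\Sigma\not\subset\Bs|mL|$ for
$m\gg0$.

Let $\mathfrak b\subset\cO_X$ be the base ideal of $|kL|$ and put
$\fa=\mathfrak b\cO_V$. The zero set of $\fa$ is
$Z=p^{-1}(\Sigma)\ne\emptyset$, and $\fa(kL_V)$ is globally generated.
By \eqref{eq-push}, the function $1\in\cI(U)$ gives a nonzero section
$s$ of $\cF$ on the open set $p^{-1}(U)\supset Z$. If $\fa\ne0$, we
take $\cF''\subset\cF'\subset\cF$ as in Lemma \ref{lem-cut} (ii), so
that $\cF''$ and $\cF'/\cF''$ have class $H-ckL_V$. If $\fa=0$, then
$Z=V$ and $s$ is a global section, and we take $\cF''=0$ and
$\cF'=\cF$. In both cases, $\cF''$ and $\cG=\cF'/\cF''$ are
$L_V$-positive, the centers of $\cG$ lie in $Z$, and $H^0(V,\cG)\ne0$.

Let $m\gg0$. By Theorem \ref{thm-nv}, $\cG(mL_V)$ has a nonzero global
section $\bar u$. By \eqref{eq-van} for $\cF''$, it lifts to
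$$
u\in H^0(V,\cF'(mL_V))\subset H^0(X,\cI(mL))\subset H^0(X,\cO_X(mL)).
$$
The isomorphism \eqref{eq-push} is $\cO_X$-linear and sends $1$ to $s$.
So, over $p^{-1}(U)$, the lifted section equals $s\otimes p^*u$, where
we regard $u$ as a section of $\cO_X(mL)$. By construction, $s$ is a
section of $\cF'$. If $\bar s$ denotes its image in $\cG$, we get
$\bar u=\bar s\otimes p^*u$. Every function vanishing on $Z$
annihilates $\cG$, and $\bar u\ne0$. Hence $u$ is nonzero at some point
of $\Sigma$.
\end{step}

\begin{step}[Conclusion]
Let $\ell\in\{2,3\}$. The closed sets $\Bs|\ell^eL|$ decrease with $e$,
so they are equal to a fixed set $\Sigma$ for $e\gg0$. We have
$\Sigma\subset U$ by \eqref{eq-bs}, and then $\Sigma=\emptyset$ by Step
\ref{st-shrink}. Thus $\cO_X(2^eL)$ and $\cO_X(3^eL)$ are globally
generated for some $e$. Every sufficiently large integer $m$ is a
nonnegative integral combination of $2^e$ and $3^e$, so $\cO_X(mL)$ is
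globally generated for $m\gg0$.\qedhere
\end{step}
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-lc}]
Let $f\colon Y\to X$ be a log resolution, write
$K_Y+B_Y=f^*(K_X+\Delta)$, and embed $Y$ in $Y\times\mathbb A^1$. Then
$B_Y^{>1}=0$, and $\lceil-(B_Y^{<1})\rceil$ is effective and
$f$-exceptional. So $[X,K_X+\Delta]$ is a quasi-log scheme with
$X_{-\infty}=\emptyset$. Its qlc strata are $X$ and the lc centers of
$(X,\Delta)$, and Theorem \ref{thm-main} applies.
\end{proof}

\section{Comments on earlier work}\label{sec6}

\subsection{The earlier proofs}
The X-method creates new qlc centers, and $qL-\omega$ need not be big
on them. This is why the proof of the ample case does not carry over
directly (see \cite[Remark 1.4]{fujino-rf}). In \cite{fujino-rf}, the
problem is removed by applying Kodaira's lemma on a qlc stratum, which
must then be projective over $S$. In \cite{fujino-qlog}, the X-method
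is run on a projective model of the stratum, with a boundary supplied
by the canonical bundle formula. Besides the nefness of the moduli
part, this requires quasi-log structures on normalizations and a
comparison of two non-klt ideals by flattening.

Step \ref{st-chow} of Section \ref{sec5} replaces these three
ingredients. The boundary stays on $Y$, and $p_*\cF$ is exactly the
ideal $\cI$, so there are no ideals to compare. The sheaf $\cF$ need
not be an ideal sheaf on $V$. For this reason we prove nonvanishing for
arbitrary adjoint sheaves.

\subsection{Sources of the techniques}
The induction on qlc strata comes from \cite[Section 5]{ambro} and
\cite{fujino-rf}, and Lemma \ref{lem-cut} (i) is an analogue of
\cite[Lemma 3.15]{fujino-rf}. Cutting at a threshold, lifting sections,
and using two primes make up Kawamata's X-method (see
\cite[Chapter 3]{kollar-mori}). The dichotomy in Section \ref{sec4},
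between an Euler characteristic computation and a divisor of high
multiplicity, is Shokurov's \cite{shokurov-nv}.

The idea of running these arguments on a normal crossing variety over a
projective base is due to Kawamata \cite{kawamata}. Fujino
\cite{fujino-kawamata} pointed out a gap in the proof of the
injectivity theorem on which \cite[Theorem 5.1]{kawamata} depends, and
recovered the main theorem of that paper by a canonical bundle formula.
We use no result of \cite{kawamata}, but our proof can be seen as a
return to its strategy, based on Theorem \ref{thm-kollar}. Related
classes of direct images have been studied as $\omega$-sheaves
\cite[Chapter V]{nakayama} and mixed-$\omega$-sheaves
\cite{fujino-omega}.

\end{document}
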